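\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman*)}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\cL{{\mathcal L}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Bilipschitz homeomorphisms and orientation]{Bilipschitz homeomorphisms and the orientation of arbitrary complex surface singularities}
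\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an inner bilipschitz homeomorphism between irreducible complex surface germs preserves the orientation, unless their normalizations are metrically conical over lens spaces for the induced metrics. Every lens space occurs in this way for an isolated singularity. Hence the theorem of Fantini and Pichon, that the inner bilipschitz type of a normal surface germ determines its oriented topological type, fails without normality, and we determine exactly the isolated singularities for which it fails. For the outer metric we show that it holds for all complex surface germs, including non-isolated and reducible ones. It fails for both metrics in every dimension at least three.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,0)\subset(\C^N,0)$ be a complex surface germ, by which we mean a reduced germ of pure dimension two. It carries the \emph{outer metric}, restricted from $\C^N$, and the \emph{inner metric}, defined by the lengths of paths in $X$. An outer bilipschitz homeomorphism is also inner bilipschitz.

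The complex structure orients $X$, but a homeomorphism need not respect this orientation. For coprime integers $p\geq1$ and $q$, let $G_{p,q}$ be the group of the maps $(x,y)\mapsto(\zeta x,\zeta^qy)$ with $\zeta^p=1$. The \emph{Hirzebruch--Jung singularity} $S_{p,q}=\C^2/G_{p,q}$ has the lens space $L(p,q)$ as its oriented link; we allow $p=1$, which gives the smooth germ and $S^3$. The map $(x,y)\mapsto(x,\bar y)$ induces an orientation-reversing homeomorphism $S_{p,q}\to S_{p,-q}$, and these two germs have different minimal plumbing graphs unless $q^2\equiv-1$ modulo $p$.

Building on the work of Neumann \cite{Neu81}, Fantini and Pichon showed that the oriented topological type of an isolated surface singularity, its oriented link and its minimal plumbing graph determine each other \cite[Theorem~A]{FP26}. They then proved that two \emph{normal} surface germs which are inner bilipschitz homeomorphic are orientation-preserving homeomorphic \cite[Theorem~C]{FP26}. They left open whether this holds for non-normal isolated singularities, suggesting that the primary ideals studied by Cherik \cite{Che24} might lead to a counterexample, and they did not expect it to extend to higher dimension. We settle both points, and we also treat non-isolated singularities.

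If $(X,0)$ is irreducible, we endow its normalization $\nu\colon(S,0)\to(X,0)$ with the \emph{induced metric} $d_\nu$, in which a path has the length of its image in $X$. When the singularity is isolated, $(S,d_\nu)$ is simply $X$ with its inner metric. We call $(S,d_\nu)$ \emph{metrically conical} if it admits an orientation-preserving bilipschitz homeomorphism onto the metric cone over its link, the link being given any Riemannian metric.

\begin{maintheorem}\label{thm:inner}
Let $\phi\colon(X,0)\to(X',0)$ be an inner bilipschitz homeomorphism between irreducible complex surface germs. Then $\phi$ preserves the orientation, unless both normalizations are metrically conical for the induced metrics and their oriented links are of the form $L(p,q)$ and $L(p,-q)$.
\end{maintheorem}

All of these exceptions occur. This answers the question of Fantini and Pichon in the negative and identifies every counterexample.

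\begin{maintheorem}\label{thm:examples}
For all coprime $p>q\geq1$ there is a metrically conical isolated surface singularity $(X_{p,q},0)\subset(\C^4,0)$ with oriented link $L(p,q)$. Consequently, for an irreducible isolated surface singularity $(X,0)$ the following are equivalent:
\begin{enumerate}
\item $(X,0)$ is inner bilipschitz homeomorphic to an isolated surface singularity with a different minimal plumbing graph;
\item $(X,0)$ is metrically conical, and its link is a lens space $L(p,q)$ with $q^2\not\equiv-1$ modulo $p$.
\end{enumerate}
\end{maintheorem}

For example, the image of $(x,y)\mapsto(x^3,y^3,x^4y,xy^4)$, whose graph has two vertices of self-intersection $-2$, is inner bilipschitz homeomorphic to the cone over the twisted cubic, whose graph has one vertex of self-intersection $-3$.

Almost all exceptions disappear if the germs are normal, or if the outer metric is used. Write $A_1=S_{2,1}$ for the quadric cone.

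\begin{maintheorem}\label{thm:rigid}
Let $\phi\colon(X,0)\to(X',0)$ be a homeomorphism between irreducible complex surface germs, and assume one of the following:
\begin{enumerate}
\item\label{normal} both germs are normal and $\phi$ is inner bilipschitz;
\item\label{outer} $\phi$ is outer bilipschitz.
\end{enumerate}
Then $\phi$ preserves the orientation, unless the two normalizations are both smooth or both isomorphic to $A_1$.
\end{maintheorem}

The two remaining exceptions are necessary, since $(x,y)\mapsto(x,\bar y)$ is outer bilipschitz on $\C^2$ and on $A_1$. Part~\ref{normal} strengthens \cite[Theorem~C]{FP26}, as it applies to the given homeomorphism; it also corrects the last remark of that paper (see Remark~\ref{rem:correction}). From part~\ref{outer} we deduce that, for the outer metric, the theorem of Fantini and Pichon needs no hypothesis on the singularities.

\begin{maintheorem}\label{thm:outer}
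Two outer bilipschitz homeomorphic complex surface germs, possibly reducible and with non-isolated singularities, are orientation-preserving homeomorphic.
\end{maintheorem}

The hypothesis on the dimension, on the other hand, cannot be relaxed.

\begin{maintheorem}\label{thm:higher}
For every $n\geq3$ there are two normal isolated singularities of dimension $n$ that are outer bilipschitz homeomorphic but not orientation-preserving homeomorphic.
\end{maintheorem}

The proof of Theorem~\ref{thm:inner} starts, as does the one in \cite{FP26}, from two ideas of Birbrair, Neumann and Pichon \cite{BNP14}: the thin zones of a surface are detected by fast loops, and their Milnor fibrations are metric invariants. The classification of \cite{BNP14} has recently been extended to non-isolated singularities by Cherik \cite{Che26}. We use neither classification, and prove the invariance that we need directly (Lemma~\ref{lem:invariance}). Tautness, on which \cite{FP26} relies, gives no control on the maximal ideal of a non-normal germ. We replace it by an inequality: a boundary curve of the Milnor fiber of a thin zone has non-positive self-linking number, and this number is negative when the zone has several boundary tori (Lemma~\ref{lem:linking}). Applied to finite covers, and combined with the chirality of algebraic knots, this shows that in the orientation-reversing case $\nu$ is a perturbation of a finite weighted homogeneous map on a Hirzebruch--Jung singularity. Such maps induce conical metrics (Section~\ref{sec:conical}). For the outer metric, the orders of contact between the sheets of $X$ over its tangent cone then recover the orientation (Section~\ref{sec:outer}).

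\section{Normalizations, lengths and signs}

Objects attached to the target of a homeomorphism are denoted with a prime. We write $f\asymp g$ if each of $f$ and $g$ is bounded by a constant multiple of the other. The four lemmas of this section are standard, or follow quickly from known results.

\begin{lemma}\label{lem:lift}
A homeomorphism $\phi\colon(X,0)\to(X',0)$ of complex surface germs lifts to a homeomorphism of their normalizations.
\end{lemma}

\begin{proof}
The lift is defined outside $A=\nu^{-1}(\Sing X\cup\phi^{-1}(\Sing X'))$. This closed set has topological dimension at most two, so it is nowhere dense and disconnects no connected open subset of the normalization. The set of limit values of the lift at $x\in A$ is therefore connected. It lies in the finite fiber of $\nu'$ over $\phi(\nu(x))$, so it is a single point. Thus the lift extends continuously, and so does its inverse.
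\end{proof}

\begin{lemma}\label{lem:paths}
Let $\nu\colon(S,0)\to(\C^N,0)$ be a finite holomorphic map on a complex germ. There is a constant $c$ such that any two points of a connected set $P\subset S$ close to $0$ are joined by a subanalytic path whose image under $\nu$ has length at most $c\diam\nu(P)$.
\end{lemma}

\begin{proof}
The preimages under $\nu$ of the small closed balls near $0$ form a bounded subanalytic family. By Hardt triviality and triangulation (see \cite{vdD98}), there is a definable family of paths joining any two points of any connected component of such a preimage within that component. Along these paths the real coordinates of $\nu$ have a uniformly bounded number of intervals of monotonicity. Apply this to a ball of radius $\diam\nu(P)$ containing $\nu(P)$.
\end{proof}

A \emph{pair} $(S,\nu)$ consists of a normal surface germ $(S,0)$ and a finite holomorphic map $\nu\colon(S,0)\to(\C^N,0)$, not necessarily birational onto its image. We set $S^*=S\setminus\{0\}$ and $r=|\nu|$, define $d_\nu$ as before, and denote by $M$ the oriented link of $S$. A sequence of connected sets $P_k\subset S^*$ tending to $0$ is \emph{small} if
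\[
\diam\nu(P_k)\big/\inf\nolimits_{P_k}r\longrightarrow0 .
\]
A homeomorphism $\phi\colon(S,0)\to(S',0)$ between pairs is \emph{uniform} if $\phi$ and $\phi^{-1}$ send small sequences to small sequences.

By Lemma~\ref{lem:paths}, applied to the inclusion of $X$ in $\C^N$, the inner and outer diameters of connected subsets of $X$ are comparable, and so are the inner and outer distances to $0$. Hence \emph{an inner bilipschitz homeomorphism of irreducible surface germs lifts to a uniform homeomorphism of their normalizations}. Uniformity also passes to covers. Indeed, a connected finite cover of $S^*$ extends to a normal germ $\widehat S\to S$, which is a pair for the composite map to $\C^N$. A sequence of connected subsets of $\widehat S^*$ is small if and only if its image in $S^*$ is small, so a uniform $\phi$ lifts to a uniform homeomorphism from $\widehat S$ onto the corresponding cover of $S'$.

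Recall that a \emph{cusp singularity} is a normal surface germ admitting a resolution whose exceptional divisor is a cycle of rational curves.

\begin{lemma}\label{lem:topology}
Suppose that there is an orientation-reversing homeomorphism between normal surface germs $S$ and $S'$. Then both are cusps, or both are Hirzebruch--Jung singularities, with oriented links $L(p,q)$ and $L(p,-q)$.
\end{lemma}

\begin{proof}
The homeomorphism induces a homotopy equivalence $f\colon M\to M'$ of degree $-1$. Links are irreducible \cite[Theorem~1]{Neu81}, so if $\pi_1(M)$ is infinite they are aspherical and $f$ is homotopic to a homeomorphism \cite[Section~2.1]{AFW15}. By \cite[Theorems~2 and~3]{Neu81}, a normal germ whose link is still a singularity link after reversing its orientation is a Hirzebruch--Jung singularity or a cusp. So both germs are cusps.

If $G=\pi_1(M)$ is finite, both germs are quotient singularities \cite{Bri68}, and $M=S^3/G$ with $G\subset U(2)$. If $G$ is cyclic, then $S=S_{p,q}$, and $S'$ is orientation-preserving homeomorphic to $S_{p,-q}$. By \cite[Theorem~A]{FP26} its oriented link is $L(p,-q)$.

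Suppose that $G$ is finite and not cyclic. Then $M$ and $M'$ are orientation-preserving homeomorphic \cite[Proposition~2.1]{FP26}, so we may regard $f$ as a self-equivalence of $M$. The order of $G$ is divisible by $4$, and a Sylow $2$-subgroup is cyclic or generalized quaternion, so it contains an odd number of cyclic subgroups of order $4$. Up to conjugation, $f_*$ preserves this Sylow subgroup, and an odd power of $f_*$ preserves one of those cyclic subgroups. We obtain a self-equivalence of degree $-1$ of a lens space with first homology $\Z/4$. The linking form forbids this, because $-1$ is not a square modulo $4$.
\end{proof}

The \emph{sign} of a homeomorphism between irreducible surface germs, or between irreducible curve germs, is $+1$ if it preserves the orientation and $-1$ otherwise.

\begin{lemma}\label{lem:signs}
Let $\phi$ be a homeomorphism of sign $\omega$ between normal surface germs. Suppose that it maps two distinct irreducible curve germs $C_1,C_2$ onto complex curve germs, with signs $\omega_1,\omega_2$. Then $\omega_1\omega_2=\omega$. In particular, if $\omega=-1$, at most two irreducible curve germs are mapped onto complex curves.
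\end{lemma}

\begin{proof}
The links $K_i$ of the $C_i$ are rationally null-homologous in $M$, and $\lk(K_1,K_2)$ is the rational intersection number of the two curves, which is positive. In $H_1(M\setminus K_1;\Q)$ the meridian $\mu_1$ is nonzero and $[K_2]=\lk(K_1,K_2)\mu_1$. The same holds in $M'$. Since $\phi$ sends $[K_2]$ to $\omega_2[K_2']$ and $\mu_1$ to $\omega\omega_1\mu_1'$, we get $\omega_2=\omega\omega_1$. Finally, three signs cannot be pairwise opposite.
\end{proof}

\section{Thin zones and orientation}

We call a pair $(S,\nu)$ \emph{semi-homogeneous} if $S$ can be identified with some $S_{p,q}$ in such a way that, for some positive integer weights $a,b$ of $x,y$ and some $m$,
\[
\nu=\nu_0+(\text{terms of weighted degree}>m),\qquad \nu_0^{-1}(0)=\{0\},
\]
where every component of $\nu_0$ is weighted homogeneous of degree $m$, possibly zero. This section is devoted to the following result.

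\begin{proposition}\label{prop:key}
If a uniform homeomorphism between two pairs reverses the orientation, then both pairs are semi-homogeneous.
\end{proposition}

Let $(S,\nu)$ be a pair. Choose a good resolution $W\to S$, with exceptional divisor $E=\bigcup E_i$, on which the components of $\nu$ generate an invertible ideal $\mathcal O_W(-\sum m_iE_i)$. We identify $W\setminus E$ with $S^*$. The map $\lambda=[\nu]\colon W\to\PP^{N-1}$ is holomorphic, and its degree on $E_i$ is
\[
k_i=-E_i\cdot\sum\nolimits_j m_jE_j\geq0 .
\]
We call $E_i$ an \emph{$\cL$-curve} if $k_i>0$. There is at least one, and they correspond to the Rees valuations of the ideal generated by the components of $\nu$. After blowing up we assume that no two $\cL$-curves meet. A \emph{cell} is a connected component of a fiber of $\lambda|_E$. It is either a smooth point of $E$ on an $\cL$-curve, or a \emph{cluster}, that is, a connected component of the union of the other curves.

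Fix a cell $D$ and linear coordinates with $\lambda(D)=[1:0:\dots:0]$. Set
\[
h=\nu_1,\qquad \theta=|(\nu_2,\dots,\nu_N)|/|h| .
\]
For small $\delta_0$ and $\epsilon_0$, let $\mathcal N\subset W$ be the component of $\{\theta<\delta_0,\ r<\epsilon_0\}$ containing $D$, and redefine $\theta$ to be $\delta_0$ outside $\mathcal N$. Then $E\cap\mathcal N$ is the union of $D$ and of discs in $\cL$-curves centered at points of $D$, and $\theta$ has no critical point on the punctured discs. On $\mathcal N$ we have $|h|\asymp r$, and $h$ is locally a monomial in equations of $E$. For $0<\delta<\delta_0$ put
\[
U_\delta=S^*\cap\{\theta<\delta\},\qquad V_\delta=S^*\cap\{\theta>\delta\}.
\]
Let $0<\eta<\delta<\delta_0$. On $S^*\cap\{\eta\leq\theta\leq\delta\}$, the maps $(r,\theta)$ and $(h,\theta)$ are submersions close to $E$, as one sees in local coordinates in which $h$ is a power of an equation of $E$. Ehresmann's theorem gives the following two facts, for $\epsilon$ small enough in terms of $\eta$ and $\delta$.

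\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The triad $(S^*;U_\delta,V_\eta)\cap\{r<\epsilon\}$ has the homotopy type of $(M;Z,Y)$, where $Z$ is the part of the plumbed manifold $M$ lying over $D$ and $Y=\overline{M\setminus Z}$. Inclusions between such triads are homotopy equivalences on the three sets and on $U_\delta\cap V_\eta$, which corresponds to $\partial Z$.
\item\label{T2} The map $h$ is a locally trivial fibration of $U_\delta\cap\{|h|<\epsilon\}$ over a punctured disc, and the inclusion of $U_\eta$ in $U_\delta$ is a homotopy equivalence on its fibers.
\end{enumerate}
If $D$ is a point, $Z$ is a solid torus. If $D$ is a cluster, $Z$ is connected and is bounded by the plumbing tori of the points where $D$ meets $\cL$-curves. By \ref{T2}, the fundamental group of a component of the fiber is the kernel of the nonzero morphism $h_*\colon\pi_1(Z)\to\Z$. We call $D$ \emph{essential} if this kernel is nontrivial, or equivalently if $\pi_1(Z)\not\cong\Z$. Essential cells are clusters, so they are finite in number. They play the role of the thin zones of \cite{BNP14}.

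\begin{lemma}\label{lem:invariance}
Let $\phi\colon S\to S'$ be a uniform homeomorphism of sign $\omega$, and let $D$ be an essential cell. There is an essential cell $D'$ such that $\phi$ induces homotopy equivalences
\[
M\to M',\qquad Z\to Z',\qquad Y\to Y',\qquad \partial Z\to\partial Z',
\]
compatible with the inclusions. The first has degree $\omega$, and the second maps $\ker h_*$ onto $\ker h'_*$.
\end{lemma}

\begin{proof}
Let $D$ be any cell for the moment, and let $x_k\in S^*$ tend to $D$ in $W$. A sequence of connected sets $P_k\ni x_k$ is small if and only if
\begin{equation}\label{eq:small}
\theta\to0\quad\text{and}\quad h/h(x_k)\to1\qquad\text{uniformly on }P_k ;
\end{equation}
here connectedness ensures that a small sequence stays in $\mathcal N$. Say that a sequence $x_k\to0$ is \emph{pinched} if there is a small sequence of loops through the $x_k$, no subsequence of which bounds a small sequence of singular discs. This property passes to subsequences, and it is preserved by $\phi$ and $\phi^{-1}$.

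We claim that a sequence $x_k\to D$ is pinched if and only if $D$ is essential. Suppose that $D$ is essential, and let $\delta_k\to0$ slowly enough that $x_k\in U_{\delta_k}$ and \ref{T2} applies at $h(x_k)$. Choose a homotopically nontrivial loop through $x_k$ in the fiber of $h|_{U_{\delta_k}}$. These loops form a small sequence, and they remain nontrivial in a fixed set $U_\delta\cap\{|h|<\epsilon\}$. By \eqref{eq:small}, that set would eventually contain any small sequence of discs bounded by them, so $(x_k)$ is pinched. Suppose that $D$ is not essential. Any small sequence of loops through the $x_k$ lies in the sets $U_{\delta_k}\cap\{|h/h(x_k)-1|<\delta_k\}$, if $\delta_k\to0$ slowly enough. By \ref{T2} the components of these sets are simply connected, so the loops bound a small sequence of discs. This proves the claim.

Now let $D$ be essential. If $x_k\to D$, the claim shows that every accumulation point of $\phi(x_k)$ in $W'$ belongs to an essential cell. There are finitely many of those, and $D$ has a basis of neighborhoods whose intersections with $S^*$ are connected. Hence there is a single essential cell $D'$ such that $\phi(x)\to D'$ as $x\to D$. Applying this to $\phi^{-1}$ as well, we see that $x\to D$ if and only if $\phi(x)\to D'$.

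Thus, for each $\delta$, we have inclusions of germs $\phi(U_\eta)\subset U'_\delta$ and $\phi(V_\delta)\subset V'_\eta$ for all small $\eta$, and likewise for $\phi^{-1}$. Choose successively
\[
\delta_4\gg\delta_3\gg\delta_2\gg\delta_1>\eta_1\gg\eta_2\gg\eta_3\gg\eta_4\gg\epsilon_4\gg\epsilon_3\gg\epsilon_2\gg\epsilon_1 .
\]
For the triads of \ref{T1} with these parameters we obtain maps
\[
\mathcal T_1\xrightarrow{\ \phi\ }\mathcal T_2'\xrightarrow{\ \phi^{-1}}\mathcal T_3\xrightarrow{\ \phi\ }\mathcal T_4' .
\]
The composite of two consecutive maps is an inclusion, hence a homotopy equivalence on each of the four sets involved. So the same is true of each of the three maps. The degree is $\omega$ because $H_3(S^*)\cong H_4(S,S^*)$.

Finally, by \ref{T2} and \eqref{eq:small}, a conjugacy class of $\pi_1(Z)$ lies in $\ker h_*$ exactly when it is represented by a small sequence of loops tending to $D$. This condition is preserved by $\phi$ and $\phi^{-1}$.
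\end{proof}

Let $D$ be a cluster, and let $T\subset\partial Z$ be the torus of a point where an $\cL$-curve $E_1=\{x=0\}$ meets a curve $E_2=\{y=0\}$ of $D$. The kernel of $h_*$ on $H_1(T;\Q)$ is spanned by the loop $\gamma_T$ along which $x$ and $y$ have winding numbers $m_2$ and $-m_1$. This loop is rationally null-homologous in $M$, since the intersection matrix of $E$ is nondegenerate. Let $\ell(T)\in\Q$ be the linking number in $M$ of two copies of $\gamma_T$, one pushed into $Z$ and the other into $Y$.

\begin{lemma}\label{lem:linking}
We have $\ell(T)\leq0$, and $\ell(T)<0$ if $\partial Z$ is disconnected.
\end{lemma}

\begin{proof}
Let $Q=(-E_i\cdot E_j)$, a positive definite matrix. The two copies of $\gamma_T$ bound cones $A_1,A_2$ in $W$ with vertex at the double point. The intersection number $A_1\cdot A_2$ is the linking number in $S^3$ of two curves of type $(m_2,-m_1)$ on parallel standard tori, namely $-m_1m_2$. For both cones, the vector of intersection numbers with the $E_i$ is $w=(m_2,-m_1,0,\dots,0)$. Put $z=Q^{-1}w$ and $\beta=w\cdot z=z\cdot Qz>0$. The chain $A_1+\sum z_iE_i$ is orthogonal to every $E_j$, so
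\[
\ell(T)=\Big(A_1+\sum z_iE_i\Big)\cdot A_2=\beta-m_1m_2 .
\]
Set $u_i=z_i/m_i$, so that $\beta=m_1m_2(u_1-u_2)$. The definition of the $k_i$ gives the identity, familiar from Zariski's lemma,
\[
z\cdot Qz=\sum_{\text{edges }ij}m_im_j(u_i-u_j)^2+\sum_ik_im_iu_i^2 ,
\]
where the first sum runs over the edges of the dual graph. The edge of $T$ contributes $\beta^2/(m_1m_2)$. If $R\geq0$ is the sum of all other terms, then $\beta=\beta^2/(m_1m_2)+R$, that is,
\[
\ell(T)=-m_1m_2R/\beta\leq0 .
\]
If $R=0$, then $u$ vanishes at every $\cL$-curve and is constant along every edge except that of $T$. When $\partial Z$ is disconnected, $E_2$ is joined to an $\cL$-curve by a path avoiding this edge. We would then have $u_1=u_2=0$, contradicting $\beta>0$.
\end{proof}

\begin{lemma}\label{lem:one}
If a uniform homeomorphism $\phi\colon S\to S'$ reverses the orientation, then $(S,\nu)$ has only one $\cL$-curve.
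\end{lemma}

\begin{proof}
Otherwise, since $E$ is connected, some cluster $D$ meets two $\cL$-curves. Then $\partial Z$ is disconnected, so $b_1(Z)\geq2$ and $D$ is essential. By Lemma~\ref{lem:invariance}, a torus $T\subset\partial Z$ corresponds to a torus $T'\subset\partial Z'$, and $\gamma_T$ is sent to $c\gamma_{T'}$ for some $c\in\Q^*$.

Let $\alpha_Z\in H_1(Z;\Q)$ and $\alpha_Y\in H_1(Y;\Q)$ vanish in $M$. Their linking number is computed by lifting $\alpha_Z$ to $H_2(M,Z;\Q)\cong H_2(Y,\partial Y;\Q)\cong H^1(Y;\Q)$ and evaluating on $\alpha_Y$. The equivalences of Lemma~\ref{lem:invariance} respect this construction, except that they change the sign of the fundamental class. Hence $\ell(T)=-c^2\ell(T')\geq0$, which contradicts Lemma~\ref{lem:linking}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Suppose that $S$ is a cusp. Then the dual graph of $E$ has a connected double cover, which induces an unramified double cover of $W$ that is trivial over each $E_i$. This is a resolution of a double cover $\widehat S\to S$ with at least two $\cL$-curves, contradicting Lemma~\ref{lem:one} for the lift of $\phi$. By Lemma~\ref{lem:topology}, we therefore have $S=\C^2/G$ and $S'=\C^2/G'$ with $G$ and $G'$ cyclic. We lift $\nu$, $\nu'$ and $\phi$ to $\C^2$. By Lemma~\ref{lem:one}, both $(\C^2,\nu)$ and $(\C^2,\nu')$ have a single $\cL$-curve.

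Construct $W\to\C^2$ by blowing up the base points of the ideal of $\nu$. An exceptional curve on which no later point is blown up is an $\cL$-curve. So the centers form a single chain $p_1,\dots,p_n$, with $p_{i+1}$ on the curve $E_i$ created by $p_i$, and $E_n$ is the $\cL$-curve. We claim that the valuation $\val=\ord_{E_n}$ is monomial in suitable coordinates.

This is clear if $n=1$, in which case there is no cluster. Otherwise, let $p_j$, with $j\geq2$, be the last center that is a smooth point of the exceptional divisor. The curves $E_j,\dots,E_n$ form, in some order, a string which has $E_j$ as a free end. Let $C\subset\C^2$ be the image of a curvette of $E_j$, and let $K\subset S^3$ be its knot. If $D$ is the cluster containing $E_1$, then $Y$ is plumbed along the part of the string going from $E_n$ to $E_j$. It is a solid torus with core $K$, so $Z$ is the exterior of $K$. The only other possible cluster is a string with a free end, which is not essential.

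Assume that $C$ is singular. Then $K$ is knotted and $D$ is essential. By the same description for $\nu'$, the manifold $Z'$ of Lemma~\ref{lem:invariance} is the exterior of a nontrivial algebraic knot $K'$. The isomorphism $\pi_1(Z)\to\pi_1(Z')$ respects the peripheral subgroups. It sends meridian to meridian and longitude to longitude up to sign, since these generate the kernels of the maps from $H_1(\partial Z)$ to $H_1(Y)$ and to $H_1(Z)$. By the Mayer--Vietoris sequence it reverses the orientation of the boundary torus. Waldhausen's theorem \cite{Wal68} then shows that $K'$ is the mirror image of $K$, so the two knots have opposite signatures. But nontrivial algebraic knots are closures of positive braids, and their signatures are nonzero and all of the same sign \cite{Rud82}. Therefore $C$ is smooth. In coordinates in which $C=\{y=0\}$ all the blowups are toric, and the claim follows.

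Write $a=\val(x)\leq b=\val(y)$. As the only Rees valuation of a $G$-invariant ideal, $\val$ is $G$-invariant. The invariant ideal $\{\val\geq b\}$ contains a function of order one, so it contains an eigenfunction $\tilde y$ of $G$ of order one. Complete it by an eigenfunction $\tilde x$ to a coordinate system. The monomials in $\tilde x,\tilde y$ of weighted degree at least $k$ generate an ideal contained in $\{\val\geq k\}$ and of the same colength, hence equal to it. So we may assume that $G$ is diagonal in the coordinates $(x,y)$.

Let $m=\min_i\val(\nu_i)$, and let $\nu_0$ be the part of $\nu$ of weighted degree $m$. Since $\val$ is the only Rees valuation, a function $f$ with $\val(f)\geq km$ is integral over the $k$-th power of the ideal of $\nu$, so that $|f|=O(|\nu|^k)$. Thus $|x|^m=O(|\nu|^a)$ and $|y|^m=O(|\nu|^b)$. Substituting $(s^ax,s^by)$ and letting $s\to0$ gives the same bounds with $\nu_0$ in place of $\nu$. Hence $\nu_0^{-1}(0)=\{0\}$. The same argument applies to $\nu'$.
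\end{proof}

\section{Proof of Theorems~\ref{thm:inner} and~\ref{thm:examples}}\label{sec:conical}

We now show that semi-homogeneous pairs are metrically conical. This is an instance of the principle of \cite{BNP14} that zones fibered by discs can be absorbed into the conical part; see \cite{KM24} for related criteria. Since $\nu$ need not be an embedding, or even an immersion on $S^*$, we give a direct construction.

\begin{lemma}\label{lem:straighten}
Let $\Gamma\subset U(1)^2$ be a finite group acting diagonally on the coordinates $(t,y)$. Let $J\subset\C\{t,y\}$ be a $\Gamma$-invariant ideal not contained in $(t)$, and let $\rho$ be the norm of a finite system of generators of $J$. For every small $\delta>0$ there are $\epsilon>0$ and a $\Gamma$-equivariant, piecewise smooth homeomorphism $(t,y)\mapsto(t,\Phi(t,y))$ of $\{0<|t|<\epsilon,\ |y|\leq\delta\}$ which is the identity for $|y|=\delta$ and satisfies
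\[
|t|\,\|D_t\Phi\|=O(1),\qquad |D_y\Phi(\xi)|\asymp\rho\,|\xi|\quad(\xi\in\C).
\]
\end{lemma}

\begin{proof}
We use induction on the integer $\mu$ such that $J|_{t=0}=(y^\mu)$. If $\mu=0$, take $\Phi=y$. Otherwise $J$ contains an eigenfunction of $\Gamma$ whose restriction to $t=0$ has order $\mu$. Its Weierstrass polynomial $P=y^\mu+c_1(t)y^{\mu-1}+\cdots$ is also an eigenfunction. Let $\kappa$ be a cutoff function equal to $1$ near $0$ and to $0$ near $\delta$. For small $t$, the map $y\mapsto y+\kappa(|y|)c_1(t)/\mu$ is an equivariant diffeomorphism, and it and its inverse have bounded derivatives. Composing with it, we may assume that $c_1=0$.

By Weierstrass division, $J$ is generated by $P$ and by polynomials in $y$ of degree less than $\mu$ which vanish for $t=0$. If $J=(y^\mu)$, take $\Phi=y|y/\delta|^\mu$. Otherwise let $s>0$ be the minimum of $\ord(c)/(\mu-j)$ over the nonzero terms $c(t)y^j$, $j<\mu$, of these generators. Replacing $t$ by a root of $t$, and $\Gamma$ by its full preimage, we may assume that $s$ is an integer; an equivariant solution will descend.

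Substitute $y=t^sy_1$ and divide the generators by $t^{s\mu}$. We obtain polynomials in $y_1$ with coefficients in $\C\{t\}$, whose norm $\rho_1$ satisfies $\rho\asymp|t|^{s\mu}\rho_1$. For $t=0$ they have finitely many common zeros, each of multiplicity less than $\mu$. Indeed, a common zero of multiplicity $\mu$ would be $y_1=0$, because $c_1=0$, and all terms of degree less than $\mu$ would vanish for $t=0$, contrary to the choice of $s$.

Choose $R$ so large that these zeros lie in $\{|y_1|<R\}$ and that $\rho\asymp|y|^\mu$ for $R|t|^s\leq|y|\leq\delta$. Apply the induction hypothesis in a small disc around one zero in each $\Gamma$-orbit, with its stabilizer as the group. Extend the result by equivariance, and by the identity outside the discs. This gives a solution $\Phi_1$ for $\rho_1$ on $\{|y_1|\leq R\}$. Set
\[
\Phi(t,y)=
\begin{cases}
y\,|y/\delta|^\mu&\text{if }R|t|^s\leq|y|\leq\delta,\\[2pt]
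(R|t|^s/\delta)^\mu\,t^s\,\Phi_1(t,y/t^s)&\text{if }|y|\leq R|t|^s .
\end{cases}
\]
The two formulas agree on $|y|=R|t|^s$ and define an equivariant homeomorphism. In the first region $D_t\Phi=0$, and $D_y\Phi$ multiplies lengths by a factor $\asymp|y|^\mu\asymp\rho$. In the second this factor is $\asymp|t|^{s\mu}\rho_1\asymp\rho$, and $|t|\,\|D_t\Phi\|$ is at most a constant times the bounded quantity $|\Phi_1|+|t|\,\|D_t\Phi_1\|+\|D_{y_1}\Phi_1\|$.
\end{proof}

\begin{proposition}\label{prop:conical}
If $(S,\nu)$ is semi-homogeneous, then $(S,d_\nu)$ is metrically conical.
\end{proposition}

\begin{proof}
Let $\C^*$ act on $S=S_{p,q}$ with the weights $a,b$, and let $g_0$ be an invariant Riemannian metric on $S^*$. Then $|\nu_0|^2g_0$ is comparable to the metric of the cone over the link. We compare $g_0$ with $g=|d\nu|^2/|\nu_0|^2$.

Every orbit in $S^*$ has an invariant neighborhood $(\C^*\times\Delta)/\Gamma$, where $\Delta$ is a transverse disc and the finite stabilizer $\Gamma$ acts diagonally on the coordinates $(t,y)$. There $\nu=t^mf(t,y)$, where $f$ is holomorphic near $(0,0)$, invariant under $\Gamma$, and nonzero at $(0,0)$. Say $f_1(0,0)\neq0$. Replacing $t$ by $tf_1^{1/m}$, we get $\nu=t^m(1,F(t,y))$. Hence, near $(0,0)$,
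\[
g_0\asymp|dt/t|^2+|dy|^2,\qquad g\asymp|dt/t|^2+|\partial_yF|^2\,|dy|^2 .
\]
Since $\nu_0$ is finite, $\partial_yF(0,y)$ is not identically zero. The orbit space is compact, so $\partial_yF(0,0)=0$ for only finitely many orbits. Outside any given neighborhoods of those orbits of the form $\{|y|<\delta\}$, we have $g\asymp g_0$ near $0$.

Take these neighborhoods disjoint, apply Lemma~\ref{lem:straighten} in each of them to the ideal generated by the components of $\partial_yF$, and extend by the identity. We obtain an orientation-preserving, piecewise smooth homeomorphism $\Psi$ of the germ $S^*$ with $\Psi^*g_0\asymp g$ and $|\nu_0|\circ\Psi\asymp|\nu_0|$. Thus $\Psi^*(|\nu_0|^2g_0)\asymp|d\nu|^2$. By Lemma~\ref{lem:paths}, up to a constant factor $d_\nu$ can be computed with piecewise smooth paths, as can the distance of the cone. Such paths may be put in general position with respect to the loci where $\Psi$ or $\Psi^{-1}$ is not smooth. So $\Psi$ is bilipschitz.
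\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inner}]
The lift of $\phi$ to the normalizations is uniform. If it reverses the orientation, the conclusion follows from Propositions~\ref{prop:key} and~\ref{prop:conical} and Lemma~\ref{lem:topology}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Choose $i,j\geq p$ with $i+q\equiv1+qj\equiv0$ modulo $p$, and let $X_{p,q}$ be the image of
\[
\nu=(x^p,\,y^p,\,x^iy,\,xy^j)\colon S_{p,q}\longrightarrow\C^4 .
\]
The functions $(x^p,x^iy)$ are coordinates on the open subset $\{x\neq0\}$ of $S_{p,q}$, and $(y^p,xy^j)$ are coordinates on $\{y\neq0\}$. So $\nu$ is finite, injective, and an immersion outside $0$. Therefore $X_{p,q}$ has an isolated singularity with oriented link $L(p,q)$. The pair is semi-homogeneous, with $a=b=1$ and $\nu_0=(x^p,y^p,0,0)$, so $X_{p,q}$ is metrically conical.

Recall that $L(p,q)$ and $L(p,-q)$ are diffeomorphic, and that they are orientation-preserving homeomorphic exactly when $q^2\equiv-1$ modulo $p$. A germ as in (ii) is thus inner bilipschitz homeomorphic to $X_{p,p-q}$, which has a different graph. Conversely, by \cite[Theorem~A]{FP26}, a homeomorphism as in (i) reverses the orientation and the two oriented links differ. Theorem~\ref{thm:inner} then gives (ii).
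\end{proof}

\begin{remark}
If non-isolated singularities are allowed, there are examples in $\C^3$. The hypersurface $z^p=u^{p-q}v^{p+1}$ is the image of $S_{p,q}$ under the injective semi-homogeneous map $(x^p,y^p,x^{p-q}y^{p+1})$, so it is metrically conical over $L(p,q)$.
\end{remark}

\section{Proof of Theorems~\ref{thm:rigid} and~\ref{thm:outer}}\label{sec:outer}

\begin{proof}[Proof of Theorem~\ref{thm:rigid} in case \ref{normal}]
Suppose that $\phi$ reverses the orientation. By Proposition~\ref{prop:key}, the embedding of $X=S_{p,q}$ is semi-homogeneous. If $p=1$ both germs are smooth, so let $p>q\geq1$. The components of $\nu$ generate the maximal ideal, so $m$ is the least weighted degree of a nonconstant invariant monomial. Since $\nu_0^{-1}(0)=\{0\}$, this degree is attained by a power of $x$ and by a power of $y$, necessarily $x^p$ and $y^p$. Hence $a=b$ and $m=pa$. The invariant monomial $x^{p-q}y$ now forces $q=1$, in agreement with the description of the conical cyclic quotients in \cite[Theorem~2]{BFN08}. The same argument applies to $X'$, whose oriented link is $L(p,-1)$. So $-1\equiv1$ modulo $p$, and $p=2$.
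\end{proof}

In case \ref{outer} we first pass to the tangent cones, by the rescaling argument of Sampaio \cite{Sam16}. We then recover the covering of the tangent cone from the contacts between its sheets. This is a two-variable version of the way in which the outer metric of a curve determines its characteristic exponents (see \cite{NP14}).

\begin{proof}[Proof of Theorem~\ref{thm:rigid} in case \ref{outer}]
Suppose that $\phi$ reverses the orientation, and let $\bar\phi\colon S\to S'$ be its lift. Both normalizations are semi-homogeneous by Proposition~\ref{prop:key}. By Lemma~\ref{lem:topology} it is enough to show that $S$ is smooth or $A_1$.

\smallskip\noindent\emph{Step 1: the tangent cones.}
For $s>0$ let $\sigma_s$ be the weighted action of $s^{1/m}$ on $S$, and set
\[
\nu_s=s^{-1}\nu\circ\sigma_s,\qquad \psi_s=(\sigma'_s)^{-1}\circ\bar\phi\circ\sigma_s .
\]
As $s\to0$, the maps $\nu_s$ converge to $\nu_0$ uniformly on compact subsets of $S_{p,q}$. With the constants of $\phi$ we have
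\begin{equation}\label{eq:outer}
|\nu'_s\psi_s(\zeta_1)-\nu'_s\psi_s(\zeta_2)|\asymp|\nu_s(\zeta_1)-\nu_s(\zeta_2)| .
\end{equation}
Taking $\zeta_2=0$ shows that the $\psi_s$ are uniformly bounded on compact sets. They are equicontinuous as $s\to0$: since $\nu'_0$ is finite, a connected subset of a fixed compact set has small diameter if its image under $\nu'_0$ does. The same holds for the inverses. Along a sequence $s\to0$, to which we restrict from now on, $\psi_s$ and $\psi_s^{-1}$ thus converge locally uniformly to an orientation-reversing homeomorphism $\psi\colon S\to S'$ and to its inverse. By \eqref{eq:outer}, $\psi$ descends to an orientation-reversing outer bilipschitz homeomorphism $\psi_0$ from $X_0=\nu_0(S)$ onto $X'_0=\nu'_0(S')$.

The surface $X_0$ is the cone over an irreducible rational curve, of degree $e$ say, so its normalization is $S_{e,1}$. Lemmas~\ref{lem:lift} and~\ref{lem:topology} give $L(e',1)\cong L(e,-1)$ as oriented manifolds, whence $e=e'\leq2$. So $X_0$ and $X_0'$ are both planes or both quadric cones. Each of them is $\C^2/G_{e,1}$, with coordinates $(\xi,\eta)$ on $\C^2$, embedded by the monomials of degree $e$ after a linear change of coordinates in the ambient space.

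\smallskip\noindent\emph{Step 2: two lattices.}
The branch locus of $\nu_0\colon S^*\to X_0\setminus\{0\}$ is a finite union of lines, and $\psi_0$ maps it onto the branch locus of $\nu'_0$. By Lemma~\ref{lem:signs} there are at most two lines, and we may assume that they lie in $\{\xi\eta=0\}$. Let $X_0^\circ=\{\xi\eta\neq0\}$, let $S^\circ$ be its preimage, and set
\[
\Lambda=H^1(S^\circ;\Z)\subset H^1(X_0^\circ;\Q)=\Q^2,
\]
where $(i,j)\in\Q^2$ stands for the monomial $\xi^i\eta^j$. This lattice contains $\Lambda_0=\{(i,j)\in\Z^2: e\mid i+j\}$, and $S$ is the toric surface of the semigroup $\Lambda\cap\Q^2_{\geq0}$.

It suffices to prove that $\Lambda$ is invariant under $\iota(i,j)=(i,-j)$. Indeed, let $(\alpha,0)$ and $(0,\beta)$ be primitive in $\Lambda$. Invariance implies that every $(i,j)\in\Lambda$ satisfies $2i\in\alpha\Z$ and $2j\in\beta\Z$. So $\Lambda$ is generated by these two vectors, possibly together with $(\alpha/2,\beta/2)$, and $S$ is smooth or $A_1$.

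If the branch locus has at most one line, we may assume that it lies in $\{\xi=0\}$. The cover is then obtained by extracting a root of $\xi^e$, so $\Lambda=\Lambda_0+\Z(e/k,0)$ for some $k$. This lattice is invariant because $e\leq2$.

Assume that there are two lines, and label the coordinates on $X_0'$ so that $\psi_0$ preserves each of $\{\xi=0\}$ and $\{\eta=0\}$. By Lemma~\ref{lem:signs}, it preserves the meridian of one line and reverses that of the other. So it acts on $\Q^2$ by $\pm\iota$, and $\Lambda'=\iota\Lambda$. It remains to prove that $\Lambda'=\Lambda$.

\smallskip\noindent\emph{Step 3: the contact exponents determine $\Lambda$.}
We take $u=\xi^e$ and $v=\xi^{e-1}\eta$ as the first two ambient coordinates. Choose $n$ such that the cover $(\C^*)^2\to X_0^\circ$ given by $(u,v)=(t^n,t^nw^n)$ factors through $S^\circ$, and similarly for $S'^\circ$. If $\Pi$ denotes its group of pairs of $n$-th roots of unity, then $S^\circ=(\C^*)^2/H$ and $S'^\circ=(\C^*)^2/H'$ with $H,H'\subset\Pi$. We have to show that $H=H'$.

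The map $\sigma_s$ lifts to $(t,w)\mapsto(s^{1/n}t,w)$. So, near $\{0\}\times\C^*$, the map $\nu$ is a power series in $t$ whose coefficients are Laurent polynomials in $w$, and its initial term $\nu_0$ has degree $n$. By extracting $n$-th roots we find an $H$-equivariant change of coordinates near $\{0\}\times\C^*$,
\[
\chi(t,w)=\big(t(1+O(t)),\,w(1+O(t))\big),
\]
such that the first two components of $\tilde\nu=\nu\circ\chi^{-1}$ are exactly $t^n$ and $t^nw^n$. The coefficients of $\tilde\nu$ are still Laurent polynomials in $w$. Since $\nu$ is generically injective on $S$, the stabilizer of $\tilde\nu$ in $\Pi$ is $H$. For $g\in\Pi\setminus H$ we can therefore write
\[
\tilde\nu\circ g-\tilde\nu=t^{i_g}F_g(w)+O(t^{i_g+1}),\qquad |F_g(w)|\asymp|w|^{j_g}\ \text{ as }w\to0 .
\]
The monomial $t^{i_g}w^{j_g}$ occurs in $\tilde\nu$, so it is fixed by $H$, and it is not fixed by $g$. Hence $H$ is the common stabilizer of these monomials. In particular it is determined by the set $\mathcal E=\{(i_g,j_g):g\in\Pi\setminus H\}$.

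\smallskip\noindent\emph{Step 4: $\mathcal E=\mathcal E'$.}
Fix $g\notin H$, and let $\zeta=(1,w)$ with $w\neq0$ small. We use the same notation for points of $(\C^*)^2$ and for their images in $S^\circ$ or $S'^\circ$. Write $\psi(\zeta)=\zeta'=(t',w')$. The points $\zeta$ and $g\zeta$ are distinct in $S$ and have the same image in $X_0$, so $\psi(g\zeta)=g'\zeta'$ for some $g'\notin H'$. The map $\psi_0$ preserves, up to bounded factors, the norm and the distance to the line $\{\eta=0\}$. Thus $|t'|\asymp1$ and $|w'|\asymp|w|$.

Let $\Omega$ be a small neighborhood of $g\zeta$. The surface $X_0^\circ$ is the graph of $0$ or of $v^2/u$ over the $(u,v)$-plane, and $|v/u|<1$ at the point considered. So, for small $s$, the sheet $\nu_s(\Omega)$ is the graph of a $3$-Lipschitz function. Its point with the same $(u,v)$-coordinates as $\nu_s(\zeta)=s^{-1}\tilde\nu(\chi\sigma_s\zeta)$ is $s^{-1}\tilde\nu(g\chi\sigma_s\zeta)$. The distance to such a graph is comparable to the vertical distance, so
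\[
\dist\big(\nu_s(\zeta),\nu_s(\Omega)\big)\asymp s^{i_g/n-1}|w|^{j_g}.
\]
This holds for $s$ small in terms of $w$, with constants independent of $w$. The same computation applies in $X'$, because $\psi_s(\zeta)\to\zeta'$ and $\psi_s(\Omega)$ lies between two fixed small neighborhoods of $g'\zeta'$. By \eqref{eq:outer} we get
\[
s^{i_g/n}\,|w|^{j_g}\asymp s^{i'_{g'}/n}\,|w|^{j'_{g'}} .
\]
Letting $s\to0$ gives $i_g=i'_{g'}$. Letting $w\to0$ along a sequence on which $g'$ is constant then gives $j_g=j'_{g'}$. So $\mathcal E\subset\mathcal E'$, and by symmetry the two sets are equal. Thus $H=H'$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Let $\phi\colon X\to X'$ be outer bilipschitz. By Lemma~\ref{lem:lift} it induces homeomorphisms $S_i\to S_i'$ between the components of the normalizations, of signs $\omega_i$, and Theorem~\ref{thm:rigid} applies to each irreducible component of $X$. Let $\Sigma\subset X$ consist of $0$ and of the points with several preimages in the normalization. This is a curve germ or a point, and $\phi(\Sigma)=\Sigma'$. Let $\omega_C$ be the sign of $\phi$ on a branch $C$ of $\Sigma$, and let $\Sigma_i\subset S_i$ be the preimage of $\Sigma$. The lift of $\phi$ has sign $\omega_C$ on every branch above $C$.

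It suffices to construct a self-homeomorphism of $X$ which preserves each irreducible component and has sign $\omega_i$ on the $i$-th one, since its composite with $\phi$ then preserves the orientation. The germ $X$ is the cone over its link. That link is obtained from $\bigsqcup M_i$ by mapping the circles of the links of the $\Sigma_i$ onto those of $\Sigma$, by coverings which can be written as $\tau\mapsto\tau^k$ with $\tau\in S^1$. So we need a diffeomorphism of $M_i$ of sign $\omega_i$ that restricts to $\tau\mapsto\tau^{\omega_C}$ on each circle above $C$. By isotopy extension, it is enough that it preserves each such circle with sign $\omega_C$.

If $\omega_i=1$, all branches of $\Sigma_i$ have the same sign, by Lemma~\ref{lem:signs}. View $M_i$ as the plumbed manifold of an embedded resolution of $\Sigma_i$, so that the circles are fibers. We take either the identity, or a diffeomorphism that preserves these fibers and reverses the orientations of all bases and all fibers of the plumbing.

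If $\omega_i=-1$, then $S_i=\C^2/G$ with $G\subset\{\pm1\}$. Let $B\subset\C^2$ be the preimage of $\Sigma_i$. We claim that $B$, if it is a curve, has normal crossings. For $n\geq2$, let $\widehat S_n\to\C^2$ be the normal cover branched along $B$ with group $H_1(\C^2\setminus B;\Z/n)$. As in Lemma~\ref{lem:lift}, our homeomorphism lifts to an orientation-reversing homeomorphism $\widehat S_n\to\widehat S'_n$. By Lemma~\ref{lem:topology}, $\widehat S_n$ is a Hirzebruch--Jung or cusp singularity, hence log canonical. Its canonical divisor is the pullback of $K_{\C^2}+(1-\frac1n)B$, so $(\C^2,(1-\frac1n)B)$ is log canonical \cite[Proposition~5.20]{KM98}. Letting $n\to\infty$, we find that $(\C^2,B)$ is log canonical, which proves the claim.

Each branch of $B$ is determined by its tangent line, so it is $G$-invariant. Hence $B\subset\{xy=0\}$ in coordinates in which $G$ is still linear. If there are two branches, their signs are opposite by Lemma~\ref{lem:signs}. In every case one of the maps $(x,y)\mapsto(x,\bar y)$ and $(x,y)\mapsto(\bar x,y)$ has the required signs.
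\end{proof}

\begin{remark}\label{rem:correction}
The last remark of \cite{FP26} asserts that $S_{p,q}$ has an orientation-reversing bilipschitz self-homeomorphism whenever $q^2\equiv-1$ modulo $p$. By Theorem~\ref{thm:rigid} this holds only for $p\leq2$; the theorems of \cite{FP26} are not affected. The obstruction is easy to see for $S_{5,2}$. Its resolution $W$ is a string with self-intersections $-4,-1,-3$ and multiplicities $1,2,1$. The middle curve is the only essential cell, and $\ell(T)=-2/5$ for both boundary tori. An orientation-reversing bilipschitz map would change the sign of this number.
\end{remark}

\begin{remark}
The proofs of Theorem~\ref{thm:inner} and of case~\ref{normal} of Theorem~\ref{thm:rigid} use only that the lift of $\phi$ is uniform. Both statements therefore hold for quasisymmetric homeomorphisms, with respect to either metric.
\end{remark}

\section{Proof of Theorem~\ref{thm:higher}}

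Our examples are cones over projectively normal smooth varieties, so they are normal with isolated singularities. A diffeomorphism between the links of two such cones extends radially to an outer bilipschitz homeomorphism. It therefore suffices to find two cones whose links $M$ and $M'$ are orientation-reversing diffeomorphic, and such that $M$ has no self-homotopy equivalence of degree $-1$. Indeed, an orientation-preserving homeomorphism between the germs would produce such an equivalence.

\smallskip\noindent\emph{Even dimension $n=2k\geq4$.}
We vary the polarization of a product, as Birbrair, Fernandes, Sampaio and Verbitsky \cite{BFSV20} did on $\PP^1\times\PP^1$ to show that multiplicity is not a bilipschitz invariant. Let $M_a$ be the link of the cone over $V=\PP^1\times\PP^{n-2}$ embedded by $\mathcal O(a,2)$. It is a bundle over $\PP^1$ with fiber $S^{2n-3}/\{\pm1\}$, whose clutching class is $a$ times a fixed element of $\pi_1(SO(2n-2)/\{\pm1\})$. This group has order $4$, so the clutching classes of $M_1$ and $M_3$ are opposite. Hence $M_3$ is the pullback of $M_1$ by a reflection of the base, and the two links are orientation-reversing diffeomorphic.

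Let $\alpha,\beta$ be the hyperplane classes of the two factors of $V$. By the Gysin sequence, $H^n(M_1;\Z)$ is the cokernel of multiplication by $\alpha+2\beta$ from $H^{n-2}(V;\Z)$ to $H^n(V;\Z)$. This map is given by
\[
\beta^{k-1}\mapsto2\beta^k+\alpha\beta^{k-1},\qquad \alpha\beta^{k-2}\mapsto2\alpha\beta^{k-1},
\]
so $H^n(M_1;\Z)\cong\Z/4$. Since $\dim M_1=2n-1$, this group carries a nondegenerate linking form. A self-equivalence of degree $-1$ would change the sign of the form, which is impossible because $-1$ is not a square modulo $4$.

\smallskip\noindent\emph{Odd dimension $n=2k+1\geq3$.}
Let $P$ be a fake projective plane \cite{Mum79}. It is a compact quotient of the complex $2$-ball, and Kharlamov and Kulikov proved that it has no anti-holomorphic diffeomorphism \cite[Section~5]{KK02}. Let $X$ be the cone over $V=P^k$ embedded by a large multiple of the canonical bundle, and let $X'$ be the complex conjugate cone. Since $n$ is odd, conjugation is an orientation-reversing isometry $X\to X'$.

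The link $M$ of $X$ is a circle bundle over $V$, whose Euler class $c$ is a nonzero multiple of the canonical class. Both $M$ and $V$ are aspherical, and $\pi_1(V)$ has trivial center, so the fiber generates the center of $\pi_1(M)$. A self-homotopy equivalence of $M$ thus acts on the fiber by a sign $\omega$ and induces a self-equivalence $f$ of $V$ with $f^*c=\omega c$. Its degree is $\omega\deg f$. By Mostow rigidity \cite{Mos73}, $f$ is homotopic to an isometry. This isometry permutes the factors, and is holomorphic or anti-holomorphic on each of them, so it is holomorphic by the choice of $P$. Hence $\deg f=1$ and $f^*c=c$, so that $\omega=1$. Every self-equivalence of $M$ therefore has degree $1$. \qed

\end{document}
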